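\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Syz}{Syz}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\R}{\mathbb{R}}\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}\newcommand{\F}{\mathbb{F}}
\newcommand{\cI}{\mathcal{I}}\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title{Signal reconstruction from twinned diffraction patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study phase retrieval from the incoherent sum of $k$ diffraction patterns,
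which may come from different objects or from differently oriented copies of one
object. The objects live on the lattice points of a large, centrally symmetric
convex body in $\R^D$. We prove that the sum determines a generic signal up to
trivial ambiguities whenever $k<2^{D-1}$. In three dimensions, the uniqueness
theorem of Hayes therefore survives twofold and threefold twinning. If the body is
invariant under the twin group, our condition says precisely that the constraint
ratio of Elser and Millane exceeds one, and uniqueness fails when this ratio is
less than one. We also show that $d+1$ random samples of the pattern suffice for a
generic signal with $d$ real parameters, and that the reconstruction is Lipschitz
stable at such a signal.
\end{abstract}

\maketitle

\section{Introduction}

In several imaging techniques, the detector records the incoherent sum of $k$
diffraction patterns, for instance because the specimen is twinned or because a
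molecule can be aligned only up to a finite group of rotations. Each measurement
is then a sum of $k$ squared Fourier magnitudes. This is the physical motivation
given by Bachoc and Ehler \cite{BE} for recovering a signal from the norms of its
subspace components. Their theorems concern cubatures and uniformly distributed
subspaces, and Fourier measurements are explicitly left aside. The present paper
is about the Fourier measurements themselves.

We ask two questions. How many patterns can be superposed before the object is no
longer determined? When it is determined, how many samples are needed? We answer
them for objects supported in a centrally symmetric convex body in $\R^D$.

\smallskip
\noindent
\textbf{Uniqueness:}
For $k=1$ and $D\geq 2$, a generic finitely supported object is determined by its
Fourier magnitude up to trivial ambiguities \cite{BS,Hayes}. The proof factors the
intensity into two irreducible polynomials, and no such factorization is available
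for a sum of intensities. For $k>1$, Elser and Millane \cite{EM} compared the
number of independent data with the number of unknowns. They observed that the
quotient $\Omega$, called the constraint ratio, must be at least one, and they
reconstructed objects numerically; see \cite{MAC} for sums over different objects.
For the supports considered here, $\Omega\geq 2^{D-1}/k$, with equality if the
support is invariant under the twin group. A parameter count cannot show that the
data are independent or that there is only one solution, and we are not aware of a
proof of uniqueness for twinned patterns.

Theorem \ref{th:main} shows that a generic signal is determined up to trivial
ambiguities whenever
\[
k<2^{D-1}
\]
and the support is large enough. It holds for every finite group of lattice
automorphisms, for one or several objects, and in both the real and the complex
case. For invariant supports, it proves that $\Omega>1$ is sufficient. For $D=3$,
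it covers $k=1,2,3$, which are the values named in \cite{BE} as the usual ones in
applications.

\smallskip
\noindent
\textbf{Method:}
We write the data as a sum of $r=2k$ squares of trigonometric polynomials. For
unrelated generic polynomials of given total degree in $D$ variables, Ottaviani
and Turatti \cite{OT} proved uniqueness of such sums up to the orthogonal group
for $r\leq D+1$, apart from small exceptions, building on \cite{FOST}. The role of
$2^D$ as the critical number of squares was found in \cite{FOS}. We must reach all
$r<2^D$, and our summands are permuted by a group, so that they are far from
unrelated.

As in \cite{CO,OT}, we start from the fact that two solutions have the same
tangent space. However, we never compute the dimension of this space, which is a
question of the type of Fr\"oberg's conjecture, cf.~\cite{BDL}. We only bound the
number of syzygies on a support enlarged by the factor $1+\delta$, and the point
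is that the bound is of order $\delta^2$. It can then be applied about $1/\delta$
times along paths through the support, which shows that any second solution arises
from the first by a rational filter of small degree. Such filters have few enough
parameters to be excluded by dimension counts. The bound on syzygies uses the
standard technique of degeneration by convex weights; a quadratic weight serves in
\cite{BrS} to prove the opposite property, surjectivity, of a related map.

\smallskip
\noindent
\textbf{Samples, erasures, and noise:}
Let $d$ be the real dimension of the signal space. We deduce that a generic signal
is determined by the pattern at $d+1+p$ random frequencies, even if any $p$ of the
values are erased, and that the error in the signal is at most a constant times
the error in the full pattern.

\bigskip

Our results concern the continuous pattern, not only its Bragg peaks. We give no
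efficient algorithm and no explicit bound on the required size of the support.
Supports without central symmetry are not treated.

\smallskip
\noindent
\textbf{Outline:}
Section \ref{sec:setting} states the problem and translates it into sums of
squares. The uniqueness theorem is proved in Section \ref{sec:main}, with three
dimension counts deferred to the appendices. Section \ref{sec:samples} deals with
samples, erasures, and stability, and Section \ref{sec:sharp} with the range
$k\geq 2^{D-1}$.

\section{Twinning, sums of squares, and trivial ambiguities}\label{sec:setting}

\subsection{Twinned diffraction patterns}
Let $D\geq 2$, let $K=-K\subset\R^D$ be a convex body, and let $\|\cdot\|_K$ be
the norm with unit ball $K$. For a positive integer $n$, put $S:=nK\cap\Z^D$. A
\emph{signal} is a tuple $x=(x_1,\ldots,x_m)$ of functions $x_i:S\to\F$, where
$\F=\R$ or $\F=\C$, and $\hat x_i(\xi):=\sum_{a\in S}x_i(a)e^{\mathrm{i}\langle
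a,\xi\rangle}$. Given a finite group $G\subset GL_D(\Z)$, the \emph{twinned
pattern} of $x$ is
\begin{equation}\label{eq:pattern}
\cI_x(\xi):=\sum_{i=1}^m\sum_{\gamma\in G}|\hat x_i(\gamma^\top\xi)|^2,
\qquad \xi\in\R^D .
\end{equation}
The Fourier magnitude of a real object is even, so we may and do assume $-I\in G$
if $\F=\R$. The number of superposed patterns is
\[
k:=m|G| \quad\text{if $\F=\C$},\qquad\qquad k:=m|G|/2\quad\text{if $\F=\R$}.
\]
We do not assume that $G$ preserves $K$, and we write $G_K:=\{\gamma\in G:\gamma
K=K\}$. In the limit $n\to\infty$, the constraint ratio of \cite{EM} is
\[
\Omega=\frac{\vol\big(\bigcup_{\gamma\in G}2\gamma K\big)}{2k\vol(K)}
\geq \frac{2^{D-1}}{k}.
\]

A property holds \emph{generically} if it holds outside the zero set of a nonzero
polynomial. Constants may depend on $K$, $G$, and $m$, but never on $n$.

\subsection{Sums of squares}
Let $R:=\C[t_1^{\pm1},\ldots,t_D^{\pm1}]$, with field of fractions $\mathcal K$.
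We identify $t^a$ with $e^{\mathrm{i}\langle a,\xi\rangle}$. Complex conjugation
of functions of $\xi$ defines an involution $u\mapsto\bar u$ of $\mathcal K$, and
$u$ is \emph{real} if $\bar u=u$. The group acts by $\gamma(t^a)=t^{\gamma a}$,
and $A\subset R$ denotes the ring of invariants. Put $\nu:=2m$ if $\F=\C$ and
$\nu:=m$ if $\F=\R$, so that
\[
r:=\nu|G|=2k .
\]
Let $M:=R^\nu$. For $s\geq0$, let $R_s$ be spanned by the $t^a$ with $\|a\|_K\leq
s$, and put $A_s:=A\cap R_s$ and $M_s:=(R_s)^\nu$. For $u,v\in\mathcal K^\nu$, we
define
\[
\iota u:=(\gamma u)_{\gamma\in G}\in\mathcal K^r,\qquad
\beta(u,v):=(\iota u)^\top\iota v=\sum_{\gamma\in G}\gamma(u^\top v),\qquad
q(u):=\beta(u,u).
\]
The map $\iota$ is $A$-linear, and $\beta$ is $A$-bilinear.

If $\F=\C$, let $f$ consist of the real and imaginary parts of $\hat
x_1,\ldots,\hat x_m$. If $\F=\R$, let $f_i:=\operatorname{Re}\hat
x_i+\operatorname{Im}\hat x_i$, so that $f_i(\xi)^2+f_i(-\xi)^2=2|\hat
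x_i(\xi)|^2$. Since $S=-S$, the map $x\mapsto f$ is in both cases an $\R$-linear
bijection from the signals onto the real elements of $M_n$, and
\begin{equation}\label{eq:sos}
\cI_x=q(f).
\end{equation}
From now on we identify $x$ with $f$. The real elements are Zariski dense in
$M_n$, so whatever holds for generic $f\in M_n$ holds for generic signals.

We write $\Newt(u)$ for the convex hull of the exponents of $u\in R\setminus\{0\}$
and shall repeatedly use Ostrowski's identity
\begin{equation}\label{eq:newt}
\Newt(uv)=\Newt(u)+\Newt(v).
\end{equation}
The action on $R$ comes from an action on $(\C^*)^D$. A point $\tau\in(\C^*)^D$ is
\emph{free} if its stabilizer is trivial. The other points form a finite union of
proper algebraic subgroups. By interpolation, $u\mapsto(\iota u)(\tau)$ maps $M$
onto $\C^r$ when $\tau$ is free.

\begin{lemma}\label{lemma:basis}
There are $e_1,\ldots,e_r\in M$, an element $\Delta\in A\setminus\{0\}$, and
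$c_1\geq1$ with the following properties. The matrix $E:=(\iota e_1,\ldots,\iota
e_r)$ is invertible over $\mathcal K$, and $\Delta$ and the entries of $\Delta
E^{-1}$ lie in $R_{c_1}$. For all $a\in\Z^D$ and all $l$,
\begin{equation}\label{eq:relation}
\Delta\, t^ae_l=\sum_{l'=1}^r\theta^a_{ll'}\,e_{l'}\qquad\text{with }
\theta^a_{ll'}\in A_{c_1(\|a\|_K+1)} .
\end{equation}
\end{lemma}
\begin{proof}
Choose the $e_l$ such that $E$ is the identity at some free point. The matrix
$E^\top E=(\beta(e_l,e_{l'}))$ has entries in $A$. Let $\Delta$ be its
determinant. For $u\in M$, we have $E^\top\iota u=(\beta(e_l,u))_l\in A^r$, and
$\theta:=\operatorname{adj}(E^\top E)E^\top\iota u\in A^r$ satisfies
$E\theta=\Delta\,\iota u$. Thus $\Delta u=\sum_{l'}\theta_{l'}e_{l'}$. For
$u=t^ae_l$, the exponents of $\theta$ are within bounded distance of the orbit
$Ga$.
\end{proof}

\subsection{Filters and trivial ambiguities}
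\begin{definition}
A \emph{filter of size $s$} is a map $\Phi:M\to\mathcal K^\nu$ of the form
\[
\Phi u=\frac1p\sum_{\gamma\in G_K}b_\gamma\,\gamma(u),\qquad
p\in R_s\setminus\{0\},\quad b_\gamma\in (R_s)^{\nu\times\nu}.
\]
Its \emph{coefficients} are the matrices $\Phi_\gamma:=b_\gamma/p$. They are
determined by $\Phi$ because $E$ is invertible. The filter is \emph{real} if its
coefficients are real. The \emph{trivial ambiguities} are the real filters with
constant coefficients that satisfy $q\circ\Phi=q$. Their set is denoted by $\cU$.
\end{definition}

For every $b\in\mathcal K^{\nu\times\nu}$ and $\gamma\in G$, we have
\begin{equation}\label{eq:adjoint}
\beta(v,b\,\gamma(u))=\beta(\gamma^{-1}(b^\top v),u).
\end{equation}
Hence a real filter with constant coefficients belongs to $\cU$ if and only if
$\sum_{\gamma}\Phi_\gamma^\top\Phi_{\gamma\sigma}$ is the identity for $\sigma=I$
and zero for all other $\sigma\in G_K$. So $\cU$ is a compact group that does not
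depend on $n$. For $m=1$ and the smallest possible $G_K$, the orbit $\cU x$
consists of
\begin{equation}\label{eq:trivial}
\begin{aligned}
&\pm x,\ \ \pm x(-\,\cdot) &&\text{if $\F=\R$ and $G_K=\{\pm I\}$,}\\
&e^{\mathrm{i}\theta}x,\ \ e^{\mathrm{i}\theta}\,\overline{x(-\,\cdot)},\ \
\theta\in\R, &&\text{if $\F=\C$ and $G_K=\{I\}$.}
\end{aligned}
\end{equation}
These are the ambiguities of ordinary Fourier phase retrieval.

\section{Signal reconstruction from fewer than $2^{D-1}$ superposed patterns}
\label{sec:main}

Our main result is the following:

\begin{theorem}\label{th:main}
Let $K=-K\subset\R^D$ be a convex body, let $G\subset GL_D(\Z)$ be a finite group,
and assume that $k<2^{D-1}$. There is $n_0$ such that, for all $n\geq n_0$ and for
a generic signal $x$ on $nK\cap\Z^D$, the signals $x'$ on $nK\cap\Z^D$ with
$\cI_{x'}=\cI_x$ are exactly the elements of $\cU x$.
\end{theorem}

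Note that only $x$ is generic, while $x'$ is arbitrary.

\begin{corollary}
Let $D=3$, $m=1$, and $k\leq3$. Assume that $G_K=\{\pm I\}$ if $\F=\R$, and
$G_K=\{I\}$ if $\F=\C$. For large $n$, a generic object is determined by its
twinned pattern up to the ambiguities \eqref{eq:trivial}.
\end{corollary}

\begin{remark}
Suppose that the terms in \eqref{eq:pattern} carry twin fractions
$\omega_\gamma\geq0$ with $\sum_\gamma\omega_\gamma=1$. Summing the resulting
pattern over the action of $G$ gives $\cI_x$. Thus a generic signal is still
determined up to $\cU$, even when the fractions are unknown.
\end{remark}

Throughout this section, $r=2k<2^D$. We first pass to tangent spaces. We then
bound the number of syzygies, use the bound to produce a small filter, and finally
show that this filter is trivial.

\begin{lemma}\label{lemma:tangent}
For generic $f\in M_n$, the following holds. At every $g\in M_n$ with $q(g)=q(f)$,
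the differential of $q|_{M_n}$ has its maximal rank, and
\begin{equation}\label{eq:tangent}
\beta(g,M_n)=\beta(f,M_n).
\end{equation}
\end{lemma}
\begin{proof}
Let $\mathcal V$ be the Zariski closure of $q(M_n)$. The differential at $g$ is
$2\beta(g,\cdot)$. The points at which its rank is less than $\dim\mathcal V$ are
mapped into a proper closed subset of $\mathcal V$, see \cite[Proposition
III.10.6]{Hart}. If $q(f)$ avoids this subset and the singular locus of $\mathcal
V$, then both sides of \eqref{eq:tangent} equal the tangent space of $\mathcal V$
at $q(f)$.
\end{proof}

\subsection{Syzygies on an enlarged support}
Put $Q:=2^{D-1}$, so that $r\leq 2Q-1$. For $f\in M_n$ and $\delta>0$, let
\[
\Syz_\delta(f):=\{v\in M_{(1+\delta)n}:\beta(f,v)=0\}.
\]

\begin{proposition}\label{prop:syz}
There is a constant $C_0$ with the following property. If $\delta=1/L$ with an
integer $L>Q$, and if $n$ is large enough in terms of $\delta$, then generic $f\in
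M_n$ satisfies
\[
\dim\Syz_\delta(f)\leq C_0\,\delta^2n^D .
\]
\end{proposition}

The exponent $2$ comes from a classical fact about derivatives of binary forms:

\begin{lemma}\label{lemma:binary}
There are $F_0,\ldots,F_{2Q-2}\in\C[t]^Q$, with entries of degree less than $Q$,
that satisfy no nontrivial relation $\sum_lv_lF_l=0$ with $v_l\in\C[t]$ of degree
less than $Q$.
\end{lemma}
\begin{proof}
Let $F_l$ consist of the $Q$ partial derivatives of order $Q-1$ of
$X^lY^{2Q-2-l}$, evaluated at $(X,Y)=(t,1)$. Given a relation, put
$H:=\sum_lv_l(t)X^lY^{2Q-2-l}$. All derivatives of $H$ in $X,Y$ of order $Q-1$
vanish at $(t,1)$. By Euler's identity, so do those of lower order. Therefore
$(X-t)^Q$ divides $H|_{Y=1}$ in $\C[t,X]$. The degree of $H$ in $t$ is less than
$Q$, so $H=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:syz}]
Consider the matrix of $v\mapsto\beta(f,v)$ on $M_{(1+\delta)n}$ in the monomial
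bases. It suffices to discard at most $C_0\delta^2n^D$ columns and to find one $f$
for which the others are linearly independent. In doing so, we may delete rows,
rescale rows and columns, and pass to a limit, since linear independence is an
open condition.

\emph{Step 1: removing the group.} Choose a real linear form $\ell$ such that the
forms $\ell\circ\gamma$, $\gamma\in G$, are distinct, and define
\[
h(y):=\max_{\gamma\in G}\ell(\gamma y),\qquad
\mathcal C:=\{y\in\R^D:\ell(y)>\ell(\gamma y)\text{ for all }\gamma\neq I\}.
\]
The function $h$ is $G$-invariant. The open convex cones $\gamma\mathcal C$ are
disjoint and cover $\R^D$ up to finitely many hyperplanes. We keep only the rows
$z\in\mathcal C$, and only the columns whose exponent lies in one of the cones.
These columns are labeled by triples $(i,\gamma,y)$ with $y\in\mathcal
C\cap(1+\delta)n\gamma K$, which stand for $t^{\gamma^{-1}y}$ in the $i$-th
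component.

Take $f$ with all exponents in the union of the cones, and write $f_i[a]$ for the
coefficient of $t^a$ in $f_i$. The entry in row $z$ and column $(i,\gamma,y)$ is
\[
\sum_{\sigma\in G}f_i\big[\gamma^{-1}\sigma^{-1}(z-\sigma y)\big].
\]
Multiply each $f_i[a]$ by $\lambda^{h(a)}$, the column by $\lambda^{h(y)}$, and
the row by $\lambda^{-\ell(z)}$. The term of $\sigma$ acquires the exponent
\[
\big(h(z-\sigma y)-\ell(z-\sigma y)\big)+\big(h(\sigma y)-\ell(\sigma y)\big)
\geq0 .
\]
For a nonzero term, this exponent vanishes exactly when $\sigma=I$ and
$z-y\in\mathcal C$. As $\lambda\to0^+$, the entry thus tends to
$\varphi_{i,\gamma}(z-y)$, where $\varphi_{i,\gamma}(a):=f_i[\gamma^{-1}a]$ for
$a\in\mathcal C$ and $\varphi_{i,\gamma}(a):=0$ otherwise. The $r$ functions
$\varphi_{i,\gamma}$ can be prescribed independently on the lattice points of
$\mathcal C\cap n\gamma K$.

\emph{Step 2: splitting into boxes.} Call $j\in\Z$ \emph{long} if it is a multiple
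of $L-Q+1$, and \emph{short} otherwise. Define intervals of integers $U_j$ and
$Y_j$ by $\min U_0=\min Y_0=0$ and
\begin{gather*}
\min U_{j+1}=\max U_j,\qquad \min Y_{j+1}=\max Y_j+1,\\
(|U_j|,|Y_j|)=\begin{cases}(2,1),& j\text{ short},\\ (Q,Q),& j\text{ long}.
\end{cases}
\end{gather*}
Both the $Y_j$ and the $Z_j:=U_j+Y_j$ partition $\Z$. Over one period, the $Y_j$
advance by $L$ and the $U_j$ by $L-1$, so that
\begin{equation}\label{eq:contract}
a=(1-\delta)y+O_\delta(1),\qquad\text{for } a\in U_j,\ y\in Y_j .
\end{equation}

Let $w:\Z\to\Z$ have slope $2j$ on $U_j$. Let $w':\Z\to\Z$ have slope $2j$ on
$Y_j$ and slope $2j+1$ between $Y_j$ and $Y_{j+1}$. Then $w(a)-2ja$ is minimal
exactly on $U_j$, and $w'(y)-2jy$ is minimal exactly on $Y_j$. Hence, for $z\in
Z_j$, the minimum $w''(z)$ of $w(a)+w'(y)$ subject to $a+y=z$ is attained exactly
when $a\in U_j$ and $y\in Y_j$.

Extend $w,w',w''$ to $\Z^D$ by summing over the coordinates. For $\mathbf
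j\in\Z^D$, let $U_{\mathbf j}$, $Y_{\mathbf j}$, $Z_{\mathbf j}$ be the products of
the corresponding intervals. Multiply $\varphi_{i,\gamma}(a)$ by $\lambda^{w(a)}$,
the columns by $\lambda^{w'(y)}$, and the rows by $\lambda^{-w''(z)}$. As
$\lambda\to0^+$, the matrix becomes block diagonal. The block $\mathbf j$ has the
rows $z\in Z_{\mathbf j}$ and the columns with $y\in Y_{\mathbf j}$. Its entries
are $\varphi_{i,\gamma}(z-y)$ if $z-y\in U_{\mathbf j}$, and zero otherwise.

\emph{Step 3: good blocks.} Call $\mathbf j$ \emph{good} if $U_{\mathbf
j},Y_{\mathbf j}\subset\mathcal C$ and at most one coordinate of $\mathbf j$ is
long. In this case $Z_{\mathbf j}\subset\mathcal C$, so none of the rows of the
block has been deleted. Suppose that the block contains a column $(i,\gamma,y)$.
Since $(1-\delta)(1+\delta)<1$, formula \eqref{eq:contract} gives $U_{\mathbf
j}\subset n\gamma K$ for large $n$. Thus $\varphi_{i,\gamma}$ is unrestricted on
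$U_{\mathbf j}$.

If no coordinate is long, the block consists of at most $r$ arbitrary vectors in
$\C^{2Q}$, which can be chosen independent. If one coordinate is long, say the
first, then up to translations
\[
U_{\mathbf j}=\{0,\ldots,Q-1\}\times\{0,1\}^{D-1},\qquad
Y_{\mathbf j}=\{0,\ldots,Q-1\}\times\{0\}^{D-1}.
\]
A function on $U_{\mathbf j}$ is a $Q$-tuple of polynomials in $t_1$ of degree
less than $Q$. A dependence among the columns is a relation among at most $r\leq
2Q-1$ such tuples, with coefficients of degree less than $Q$. By Lemma
\ref{lemma:binary}, the columns can again be made independent. Hence, for generic
$\varphi_{i,\gamma}$, all good blocks simultaneously have independent columns.

\emph{Step 4: the discarded columns.} We discard all columns outside the good
blocks. By \eqref{eq:contract}, the exponent of such a column either lies within
distance $O_\delta(1)$ of the boundary of a cone, or is $\gamma^{-1}y$ where two
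coordinates of $y$ belong to long intervals. There are $O_\delta(n^{D-1})$ columns
of the first kind. The long intervals $Y_j$ have density $Q\delta$ in $\Z$, so for
large $n$ there are $O(\delta^2n^D)$ columns of the second kind, with a constant
independent of $\delta$.
\end{proof}

\subsection{A second solution comes from a small filter}

\begin{proposition}\label{prop:filter}
Let $\varepsilon>0$. If $n$ is large and $f\in M_n$ is generic, then every $g\in
M_n$ that satisfies \eqref{eq:tangent} is of the form $g=\Phi f$ with a filter
$\Phi$ of size $\varepsilon n$.
\end{proposition}
\begin{proof}
If $\gamma\notin G_K$, then $\gamma K\not\subset K$, because the two bodies have
the same volume. We can therefore fix $0<\kappa<\min(\varepsilon,1)/3$ such that
\begin{equation}\label{eq:kappa}
(1-3\kappa)\gamma K\not\subset K,\qquad\text{for all }\gamma\in G\setminus G_K .
\end{equation}
By approximating $K$ with a polytope, we find for all large $n$ a set
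$W\subset(1-\kappa)nK\cap\Z^D$, of cardinality bounded independently of $n$, whose
convex hull contains $(1-2\kappa)nK$. Let $\delta=1/L$ be small, to be fixed
below, and let $f$ be as in Proposition \ref{prop:syz}. By \eqref{eq:tangent},
there is a linear map $T:M_n\to M_n$ with
\begin{equation}\label{eq:T}
\beta(g,v)=\beta(f,Tv),\qquad\text{for all } v\in M_n .
\end{equation}

\emph{Step 1: paths through the support.} Put $J:=\lceil 2c_1/\delta\rceil$. For
$y\in W$ and $0\leq j\leq J$, let $y_j$ be a lattice point nearest to $jy/J$, so
that $y_0=0$ and $y_J=y$. For large $n$, the steps $a_j:=y_{j+1}-y_j$ satisfy
$c_1(\|a_j\|_K+1)\leq\delta n$, and $p\,t^{y_j}e_l\in M_n$ for all $p\in R_{\kappa
n/2}$. Consider, for $0\leq j<J$,
\begin{equation}\label{eq:defect}
\Delta\,T(p\,t^{y_{j+1}}e_l)-\sum_{l'=1}^r\theta^{a_j}_{ll'}\,T(p\,t^{y_j}e_{l'})
\ \in\ M_{(1+\delta)n}.
\end{equation}
Since $\beta$ is $A$-bilinear, \eqref{eq:T} and \eqref{eq:relation} show that this
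element lies in $\Syz_\delta(f)$. It depends linearly on $p$. Requiring it to
vanish for all $y\in W$, all $j$, and all $l$ thus imposes at most
\[
|W|\,J\,r\,C_0\delta^2n^D\leq 3c_1C_0\,r\,|W|\,\delta n^D
\]
linear conditions on $p$. We fix $\delta$ so small that this is less than $\dim
R_{\kappa n/2}$ for large $n$. Then some $p\neq0$ makes all the elements
\eqref{eq:defect} vanish.

\emph{Step 2: extending $T$.} Define $b_\gamma\in\mathcal K^{\nu\times\nu}$ by
requiring that the $\nu\times r$ matrix $(b_\gamma)_{\gamma\in G}$ equals
$(T(pe_1),\ldots,T(pe_r))E^{-1}$. The map $\Psi u:=\sum_{\gamma\in
G}b_\gamma\gamma(u)$ is $A$-linear and satisfies $\Psi e_l=T(pe_l)$. By
\eqref{eq:relation} and the vanishing of \eqref{eq:defect}, induction on $j$ gives
$\Psi(t^{y_j}e_l)=T(p\,t^{y_j}e_l)$ for all $l$. In particular, $\Psi(t^ye_l)\in
M_n$ for $y\in W$. This says that the matrix $(t^{\gamma y}b_\gamma)_{\gamma\in
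G}\,E$ has entries in $R_n$. Multiplying by $\Delta E^{-1}$, we see that
$t^{\gamma y}\Delta b_\gamma$ has entries in $R_{n+c_1}$.

Let $a$ be an exponent of an entry of $\Delta b_\gamma$. Then $a+\gamma
W\subset(n+c_1)K$, and hence
\[
a+(1-2\kappa)n\gamma K\subset(n+c_1)K .
\]
By symmetry the same holds with $-a$ in place of $a$, and by convexity with $0$.
For large $n$, \eqref{eq:kappa} now forces $\gamma\in G_K$, and the inclusion
gives $\|a\|_K\leq2\kappa n+c_1\leq\varepsilon n$. So $b_\gamma=0$ for
$\gamma\notin G_K$, and all $\Delta b_\gamma$ have entries in $R_{\varepsilon n}$.

\emph{Step 3: taking adjoints.} By \eqref{eq:T} and \eqref{eq:adjoint}, for all
$l$,
\[
\beta(pg,e_l)=\beta(g,pe_l)=\beta(f,\Psi e_l)
=\beta\Big(\sum_{\gamma\in G_K}\gamma^{-1}(b_\gamma^\top f),\,e_l\Big).
\]
Since $E$ is invertible, the first arguments on the far left and on the far right
agree. Thus
\[
g=\frac1{p\Delta}\sum_{\gamma\in G_K}\gamma^{-1}(\Delta b_\gamma^\top)\,
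\gamma^{-1}(f).
\]
The group $G_K$ preserves $R_{\varepsilon n}$, and $p\Delta\in R_{\varepsilon n}$,
so this is a filter of size $\varepsilon n$.
\end{proof}

\subsection{Small filters are trivial}
The filter in Proposition \ref{prop:filter} depends on $f$. The next three lemmas
therefore hold for all small filters at once. They are proved in the appendices.
In each of them, $\varepsilon>0$ is a sufficiently small constant, $n$ is large in
terms of $\varepsilon$, and $f\in M_n$ is generic.

\begin{lemma}\label{lemma:orth}
Every filter $\Phi$ of size $\varepsilon n$ with $q(\Phi f)=q(f)$ satisfies
$q\circ\Phi=q$.
\end{lemma}

\begin{lemma}\label{lemma:poles}
Every filter $\Phi$ of size $\varepsilon n$ with $\Phi f\in M$ satisfies
$\Phi(M)\subset M$.
\end{lemma}

\begin{lemma}\label{lemma:support}
Every filter $\Phi$ whose coefficients have entries in $R_{2\varepsilon n}$, and
for which $\Phi f\in M_n$, has constant coefficients.
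\end{lemma}

\begin{proposition}\label{prop:trivial}
There is $\varepsilon>0$ such that, for large $n$ and generic $f\in M_n$, every
real filter $\Phi$ of size $\varepsilon n$ with $\Phi f\in M_n$ and $q(\Phi
f)=q(f)$ belongs to $\cU$.
\end{proposition}
\begin{proof}
By Lemmas \ref{lemma:orth} and \ref{lemma:poles}, we have $q\circ\Phi=q$ and
$\Phi(M)\subset M$. We claim that the coefficients have no poles. This needs an
argument, since divided differences with respect to a reflection also map $M$ into
$M$.

Put $\Phi_\gamma:=0$ for $\gamma\notin G_K$ and $B:=(\Phi_\gamma)_{\gamma\in G}$,
so that $\Phi u=B\,\iota u$. Let $\tau$ be free, and choose $v_1,\ldots,v_r\in M$
such that $(\iota v_1,\ldots,\iota v_r)$ is the identity at $\tau$. Then
\[
B=(\Phi v_1,\ldots,\Phi v_r)(\iota v_1,\ldots,\iota v_r)^{-1}
\]
is regular at $\tau$, and its columns there are $(\Phi v_l)(\tau)$. If $\tau$ lies
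on the unit torus, we can take the $v_l$ real. Then $\Phi v_l$ is real, and
\[
\|(\Phi v_l)(\tau)\|^2\leq q(\Phi v_l)(\tau)=q(v_l)(\tau)=1 .
\]
So the entries of $B$ are bounded by $1$ on a dense subset of the unit torus.

Suppose that an entry, written in lowest terms, has a denominator that is not a
unit. Let $H$ be an irreducible component of the zero set of this denominator. The
hypersurface $H$ contains no free point, so it is a component of a proper
algebraic subgroup, that is, a subtorus translated by a torsion point. Its points
on the unit torus are Zariski dense in $H$, and the numerator is nonzero at one of
them. Near that point the entry is unbounded on the unit torus, a contradiction.

The coefficients thus have entries in $R$. By \eqref{eq:newt}, these lie in
$R_{2\varepsilon n}$, and Lemma \ref{lemma:support} shows that they are constant.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
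Take $\varepsilon$ from Proposition \ref{prop:trivial}, let $n$ be large, and let
$f\in M_n$ be real and generic. Let $g\in M_n$ be real with $q(g)=q(f)$. By Lemma
\ref{lemma:tangent} and Proposition \ref{prop:filter}, we have $g=\Phi f$ with a
filter $\Phi$ of size $\varepsilon n/2$. Let $\bar\Phi$ be the filter with the
conjugate coefficients. It has the same size because $K=-K$, and $g=\bar\Phi f$
because $f$ and $g$ are real. Hence $(\Phi+\bar\Phi)/2$ is a real filter of size
$\varepsilon n$ that maps $f$ to $g$. By Proposition \ref{prop:trivial}, it
belongs to $\cU$. Conversely, $\cU$ preserves $q$ and the real elements of $M_n$.
In view of \eqref{eq:sos}, the theorem follows. \qed

\section{Reconstruction from incomplete or noisy patterns}\label{sec:samples}

In this section, $k<2^{D-1}$, $n\geq n_0$, and $d:=\nu|S|$ is the real dimension
of the signal space.

\subsection{Samples and erasures}
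Each sample $\cI_x(\xi)$ is a positive semidefinite quadratic form in $x$ of rank
at most $2k$. It is the Fourier counterpart of the subspace measurements in
\cite{BE}, where erasures are also considered.

\begin{theorem}\label{th:samples}
Let $x$ be a generic signal, and let $p\geq0$ be an integer. For almost all
$\xi_1,\ldots,\xi_{d+1+p}\in\R^D$, any $d+1$ of the values $\cI_x(\xi_j)$
determine $x$ up to $\cU$ among all signals.
\end{theorem}
\begin{proof}
A finite union of null sets is null, so we may take $p=0$. Let $f$ correspond to
$x$, and define
\[
\mathcal Z_j:=\{g\in M_n: q(g)\neq q(f),\ \ q(g)(\xi_i)=q(f)(\xi_i)
\text{ for } i\leq j\}.
\]
This set is locally closed, and $\dim\mathcal Z_0\leq d$. Given
$\xi_1,\ldots,\xi_j$, pick a point $g$ in each irreducible component of $\mathcal
Z_j$. For almost all $\xi_{j+1}$, none of the finitely many nonzero trigonometric
polynomials $q(g)-q(f)$ vanishes at $\xi_{j+1}$, so that the dimension drops. The
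condition $\mathcal Z_{d+1}=\emptyset$ is semialgebraic in the points
$e^{\mathrm{i}\xi_j}$, and by Fubini's theorem it holds almost everywhere. Now
apply Theorem \ref{th:main}.
\end{proof}

\subsection{Stability}
We use the $L^2$-norm on the unit torus for patterns and for elements of $M_n$.

\begin{theorem}\label{th:stable}
For a generic signal $x$, there is $C_x>0$, which may depend on $n$, such that all
signals $x'$ satisfy
\[
\dist(x',\cU x)\leq C_x\|\cI_{x'}-\cI_x\| .
\]
\end{theorem}
\begin{proof}
Let $f$ correspond to $x$. By Theorem \ref{th:main}, the compact set $\cU f$ is
the real fiber of $q$ through $f$. By Lemma \ref{lemma:tangent}, the differential
has constant rank near this fiber. So $\cU f$ is a manifold, and its tangent space
at $f_*$ is the real kernel of $\beta(f_*,\cdot)$.

Suppose that $\|q(g_j)-q(f)\|/\dist(g_j,\cU f)\to0$ for real $g_j\in M_n$. Since
$\|q(g_j)\|\geq|G|\,\|g_j\|^2$, the sequence is bounded. Hence $q(g_j)\to q(f)$
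and $\dist(g_j,\cU f)\to0$. Let $f_j\in\cU f$ be nearest to $g_j$. Along a
subsequence, $f_j\to f_*$, and $(g_j-f_j)/\|g_j-f_j\|$ tends to a unit normal
vector $v$ at $f_*$. The identity $q(g_j)-q(f)=\beta(g_j+f_j,g_j-f_j)$ gives
$\beta(f_*,v)=0$. Thus $v$ is also tangent, which is impossible.
\end{proof}

\section{Brief discussion of the range $k\geq 2^{D-1}$}\label{sec:sharp}

The counting argument of \cite{EM} shows that the bound in Theorem \ref{th:main}
is best possible:

\begin{proposition}\label{prop:sharp}
For large $n$, a generic signal is not determined up to $\cU$ by its twinned
pattern in either of the following cases:
\begin{itemize}
\item[\textnormal{(a)}] $G_K=G$ and $k>2^{D-1}$;
\item[\textnormal{(b)}] $K=[-1,1]^D$, $G=\{I\}$, $\F=\C$, and $k=2^{D-1}$.
\end{itemize}
\end{proposition}
\begin{proof}
In both cases $q(M_n)\subset A_{2n}$. Near a generic signal, the differential has
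constant rank, so the real fiber is a manifold of dimension at least $d-\dim
A_{2n}$. In case (a), $\dim A_{2n}$ is the number of $G$-orbits in $2nK\cap\Z^D$,
which is $(2^{D-1}/k+o(1))\,d$. In case (b), $d-\dim A_{2n}=(4n+2)^D-(4n+1)^D$.
Either way the dimension of the fiber tends to infinity, while that of $\cU$ is
fixed.
\end{proof}

For invariant supports, generic uniqueness is thus decided by the constraint ratio
whenever $\Omega\neq1$. We leave open the remaining cases with $\Omega=1$, as well
as non-invariant supports with $k\geq2^{D-1}$ and $\Omega>1$.

\appendix

\section{Proof of Lemma \ref{lemma:orth}}

All three appendices use the following principle. Let $\mathcal P$ be a
finite-dimensional complex vector space of parameters, and let $\mathcal
Z\subset\mathcal P\times M_n$ be constructible. Then:
\begin{itemize}
\item[($*$)] A generic $f\in M_n$ lies in no fiber of $\mathcal Z\to\mathcal P$
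whose codimension in $M_n$ exceeds $\dim\mathcal P$.
\end{itemize}
Indeed, the parameters with such a fiber form a constructible set, and the part of
$\mathcal Z$ above this set has dimension less than $\dim M_n$.

By Noether's theorem, $A$ is a finitely generated algebra and $M$ is a finitely
generated $A$-module. We fix module generators $u_1,\ldots,u_N$. For large $n$, we
have $A_{n/2}u_l\subset M_n$ for all $l$.

\begin{proof}[Proof of Lemma \ref{lemma:orth}]
The parameters $(p,(b_\gamma))$ of the filters of size $\varepsilon n$ range in a
space of dimension $O(\varepsilon^Dn^D)$. The condition $q(\Phi f)=q(f)$ is
constructible in the parameters and $f$.

Suppose that $q\circ\Phi\neq q$. The difference $q\circ\Phi-q$ is a quadratic map
over $A$, so it is nonzero at some $u$ among the $u_l$ and $u_l+u_{l'}$. It is
then nonzero at $\theta u$ for all $\theta\in A\setminus\{0\}$. The closed cone
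$\{f\in M_n:q(\Phi f)=q(f)\}$ thus meets the linear space $A_{n/2}u$ only in $0$.
Its codimension is therefore at least
\[
\dim A_{n/2}\geq\frac1{|G|}\Big|\Z^D\cap\frac n2\bigcap_{\gamma\in G}\gamma
K\Big|\geq c\,n^D,
\]
with a constant $c>0$. For small $\varepsilon$, the claim follows from ($*$).
\end{proof}

\section{Proof of Lemma \ref{lemma:poles}}

We need two facts. First, there is $c_2$ such that
\begin{equation}\label{eq:filtered}
M_s\subset A_{c_2s}u_1+\cdots+A_{c_2s}u_N,\qquad\text{for all } s\geq1 .
\end{equation}
To see this, write the unit vectors of $M$ and the elements $t_j^{\pm1}u_l$ as
$A$-linear combinations of the generators, and note that a monomial in $R_s$ is a
product of $O(s)$ factors $t_j^{\pm1}$. Second, Hopf's lemma \cite[p.~108]{ACGH}
implies that nonzero finite-dimensional subspaces $V,V'$ of an integral domain
over $\C$ satisfy
\begin{equation}\label{eq:hopf}
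\dim\operatorname{span}(VV')\geq\dim V+\dim V'-1 .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lemma:poles}]
Put $s:=2\varepsilon n$. Suppose that $\Phi f\in M$, but that some component
$\phi:M\to\mathcal K$ of $\Phi$ does not take values in $R$. Since $R$ is
factorial, there is an irreducible $\pi\in R$ at which the largest pole order
$\mu$ of $\phi(u_1),\ldots,\phi(u_N)$ is positive. The denominator of $\Phi$ is
$p=\pi^{\mu'}p_1$ with $\mu'\geq\mu$ and $\pi\nmid p_1$. After multiplying $\pi$
by a monomial, we may assume that $P:=\Newt(\pi)$ contains $0$. Then $P\subset sK$
by \eqref{eq:newt}.

The map $\psi:=\pi^\mu p_1\phi$ is $A$-linear with values in $R$. It is nonzero
modulo $\pi$, while $\pi$ divides $\psi(f)$. Moreover,
$\pi^{\mu'-\mu}\psi(u_l)=p\,\phi(u_l)\in R_s$ for large $n$. As $0\in P$, this
gives $\psi(u_l)\in R_s$. We shall show that no such pair $(\pi,\psi)$ exists for
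generic $f$. There are finitely many lattice polytopes $P\subset sK$, so we may
fix $P$.

\emph{Number of parameters.} By \eqref{eq:newt}, the multiples of $\pi$ in $R_s$
are spanned by the $t^a\pi$ with $a+P\subset sK$. Their lexicographically leading
monomials are distinct and depend only on $P$. The other monomials of $R_s$
therefore span a space $H$, depending only on $P$, that maps isomorphically onto
the image of $R_s$ in $R/(\pi)$. Put $h:=\dim H\geq1$. The only multiples of $\pi$
with exponents in $P$ are the scalar ones, so $|P\cap\Z^D|\leq h+1$. We take as
parameters $\pi$ and the representatives $\psi_l\in H$ of $\psi(u_l)$. They range
in a space of dimension at most $(N+2)h$.

Fix linear maps $\theta_l:M_n\to A$ with $f=\sum_l\theta_l(f)u_l$. The condition
that $\pi$ divides $\sum_l\theta_l(f)\psi_l$ is constructible in the parameters
and $f$. For parameters that come from a map $\psi$ as above, it says that
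$\pi\mid\psi(f)$.

\emph{Number of conditions.} Let $h(\sigma)$ be the dimension of the image of
$A_\sigma$ in the domain $R/(\pi)$. Choose $l$ with $\pi\nmid\psi(u_l)$. By
restricting $\psi$ to $A_{n/2}u_l$, we see that $\{f\in M_n:\pi\mid\psi(f)\}$ has
codimension at least $h(n/2)$.

By \eqref{eq:filtered}, we have $h(c_2s)\geq h/N$. We also have $h(c_2s)\geq2$.
Indeed, for large $n$ the space $A_{c_2s}$ contains $1$ and generators of the
algebra $A$. If they were all constant modulo $\pi$, then $R/(\pi)$ would be
finite-dimensional, which is false for $D\geq2$. With $j:=\lfloor
1/(4c_2\varepsilon)\rfloor$, products of $j$ elements of $A_{c_2s}$ lie in
$A_{n/2}$, and \eqref{eq:hopf} yields
\[
h(n/2)\geq j\,\big(h(c_2s)-1\big)\geq\frac{j\,h}{2N}.
\]
If $\varepsilon$ is so small that $j>2N(N+2)$, this exceeds $(N+2)h$, and ($*$)
applies.
\end{proof}

\section{Proof of Lemma \ref{lemma:support}}

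\begin{proof}[Proof of Lemma \ref{lemma:support}]
Suppose that the coefficients of $\Phi$ are not all constant, and let $\rho$ be
the largest norm $\|\cdot\|_K$ of an exponent that occurs in them. Then
$\rho\leq2\varepsilon n\leq n/2$, and $\rho$ is bounded below by a positive
constant. There are finitely many possible values of $\rho$, and for each of them
the coefficients range in a space of dimension $O(\rho^D)$. We shall prove that
\begin{equation}\label{eq:codim}
\operatorname{codim}\{f\in M_n:\Phi f\in M_n\}\geq c\,\rho\,n^{D-1},
\end{equation}
with $c>0$ independent of $\varepsilon$. Since $D\geq2$, the lemma then follows
from ($*$) for small $\varepsilon$.

Choose $\gamma_0\in G_K$, indices $i,j$, and $a\in\Z^D$ with $\|a\|_K=\rho$ such
that $\gamma_0a$ is an exponent of the entry $(\Phi_{\gamma_0})_{ij}$. Define
\[
X:=\{y\in S:y+a\notin nK\}.
\]
A progression $y+\Z a$ has at most $3n/\rho$ points in $S$, and the last of them
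lies in $X$. Hence $|X|\geq\rho|S|/(3n)\geq c_3\rho n^{D-1}$ with a constant
$c_3>0$. All $y\in X$ satisfy $n-\rho<\|y\|_K\leq n$.

We first remove the points that are close to being fixed. Let $\mathcal H$ be the
union of the fixed spaces of the elements $\gamma\neq I$ of $G_K$. Let
$\Sigma_\eta$ be the set of points of $\partial K$ at distance less than $\eta$
from $\mathcal H$. Consider the unit cubes centered at those $y\in X$ for which
$y/\|y\|_K\in\Sigma_\eta$. For large $n$, they lie in
\[
\{s\sigma:\sigma\in\Sigma_{2\eta},\ n-\rho-O(1)\leq s\leq n+O(1)\}.
\]
The volume of this set is $O(\rho n^{D-1})$ times the volume of
$[0,1]\cdot\Sigma_{2\eta}$, and the latter tends to $0$ with $\eta$. We can thus
fix $\eta$ such that there are at most $\frac12c_3\rho n^{D-1}$ such points.

For the remaining $y\in X$, the point $y/n$ lies in the compact set
\[
B:=\{z\in\R^D:\tfrac12\leq\|z\|_K\leq1,\ z/\|z\|_K\notin\Sigma_\eta\},
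\]
which misses $\mathcal H$. So there is $\eta'>0$ with $\|\gamma
z-\gamma'z\|_K\geq\eta'$ for all $z\in B$ and all distinct $\gamma,\gamma'\in
G_K$. Partition $B$ into finitely many sets of diameter at most $\eta'/2$ in
$\|\cdot\|_K$. For one of them, say $B_0$, the set $X_0:=X\cap nB_0$ has at least
$c\rho n^{D-1}$ elements. The sets $\gamma X_0$, $\gamma\in G_K$, have mutual
distance at least $\eta'n/2$.

Let $\varepsilon<\eta'/8$. Take $u\neq0$ with exponents in $X_0$, and let $f\in
M_n$ have $u$ as its $j$-th component and zeros elsewhere. The $i$-th component of
$\Phi f$ is $\sum_{\gamma}(\Phi_\gamma)_{ij}\,\gamma(u)$, and the summands have
disjoint sets of exponents. If $\Phi f\in M_n$, then
$(\Phi_{\gamma_0})_{ij}\,\gamma_0(u)\in R_n$. By \eqref{eq:newt}, we would have
$\gamma_0(a+y)\in nK$ for every exponent $y$ of $u$. This contradicts $y\in X$,
since $\gamma_0K=K$. The codimension in \eqref{eq:codim} is therefore at least
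$|X_0|$, as claimed.
\end{proof}

\end{document}
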